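\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,amsthm,enumitem,geometry,hyperref}
\renewcommand*{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\Bin}{Bin}
\newcommand*{\R}{\mathbb{R}}
\newcommand*\de{\mathop{}\!\mathrm{d}}
\newcommand{\poly}{P_{n,d}^\mu}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\title{\textbf{The possible phase transitions for the volume of\\ high-dimensional random polytopes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
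\noindent
Let $\poly$ be the convex hull of $n$ independent points with an arbitrary compactly supported distribution $\mu$ on $\R^d$. We prove an exact formula for its expected volume in terms of the zonoid depth of $\mu$. For every sequence of measures, the formula locates the phase transition of the expected normalized volume up to a factor $1+O(d^{-1/2})$ in $n$. We then determine which transitions exist. The smallest possible relative width has order exactly $d^{-1/2}$, and on every wider scale we characterize the limit shapes. For relative widths strictly between the orders $d^{-1/2}$ and $1$, they are precisely the log-concave distribution functions. We also show that the transition in the model of Dyer, F\"uredi and McDiarmid is Gaussian.

\bigskip
\noindent\textbf{Keywords}. Convex hull, expected volume, log-concavity, phase transition, random polytopes, zonoid depth.

\noindent\textbf{MSC 2020}. Primary 52A23; Secondary 52A22, 52B11, 60D05.
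\end{abstract}

\section{Introduction}
The number of random points needed to fill a high-dimensional convex body has been the subject of many papers, among them \cite{BCGTT,BKT,BC,BGP,CTV,DFM,FPT,GG,Pafis,Piv}. The general model is the following. Let $\mu$ be a probability measure on $\R^d$ such that the convex hull $K_\mu$ of its support is compact and has interior points. Let $\poly$ be the convex hull of $n$ independent points with law $\mu$. As $n$ grows, the ratio
\begin{equation}\label{eq:ratio}
 R_\mu(n)\coloneqq\frac{\E\vol_d(\poly)}{\vol_d(K_\mu)}
\end{equation}
increases from $0$ to $1$. For a sequence $\mu=\mu(d)$ with $d\to\infty$, Bonnet, Kabluchko and Turchi \cite{BKT} singled out two problems:
\begin{enumerate}[label={(Q\arabic*)}]
 \item\label{Q1} to find the sample sizes $n=n(d)$ at which this increase takes place;
 \item\label{Q2} to find its limiting shape.
\end{enumerate}

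Problem \ref{Q1} was solved for the discrete and the solid cube by Dyer, F\"uredi and McDiarmid \cite{DFM}; see \cite{BP} for a correction to the discrete case. Gatzouras and Giannopoulos \cite{GG} treated symmetric product measures under a regularity condition. Pivovarov \cite{Piv} treated the sphere, and \cite{BCGTT} the beta distributions. Problem \ref{Q2} was solved for beta distributions in \cite{BKT}, where the shape is a Gumbel law in the variable $\log n$. That proof rests on an exact formula from \cite{KTT}, whose derivation uses rotational symmetry.

Without symmetry, the standard tools are inequalities that compare $\poly$ with the level sets of half-space depth or of the Cram\'er transform. For log-concave measures they give criteria for a threshold on the scale of $\log n$, see \cite{BC,BGP,Pafis}. For arbitrary measures, Hayakawa, Lyons and Oberhauser \cite{HLO} showed that the median number of samples needed to capture a point of half-space depth $q$ lies between $1/(2q)$ and $(3d+1)/q$. This leaves an uncertainty in $n$ of a factor of order $d$.

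We show that the uncertainty disappears when half-space depth is replaced by the zonoid depth $\dep_\mu$ of Koshevoy and Mosler \cite{KM97}. For all $\mu$, $n$ and $d$,
\begin{equation}\label{eq:intro}
 \E\vol_d(\poly)=\int_{\R^d}\P\bigl(\Bin(n,\dep_\mu(x))>d\bigr)\de x .
\end{equation}
Consequently $R_\mu(n)$ is asymptotically the fraction of $K_\mu$ on which $\dep_\mu\ge d/n$, up to a change of $n$ by a factor $1+O(d^{-1/2})$. This answers \ref{Q1} and \ref{Q2} for all measures in terms of a deterministic family of convex bodies.

The formula is precise enough to decide which answers to \ref{Q2} are possible. We prove that no transition takes place within $o(n/\sqrt d)$ additional points, and that the order $n/\sqrt d$ is attained. On each wider scale we find all the shapes that occur. We also compute the shape for the cubes of \cite{DFM} and for products of simplices.

Several ingredients have precedents. For $n=d+1$, formula \eqref{eq:intro} is the known relation between random determinants and volumes of zonoids \cite{KM98,Vitale}; for larger $n$, Koshevoy and Mosler \cite{KM98} derived bounds from the lift zonoid. Wagner and Welzl \cite{WW} used integrals against beta kernels to study the probability of capturing one fixed point. Our proof of \eqref{eq:intro} uses the classical tiling of a zonotope by parallelepipeds \cite{Shephard}. The sum over bases that appears in it is a multivariate form of the external semi-activity polynomial of Li and Postnikov, see \cite{KMP}. The coefficients of that polynomial were recently shown to be log-concave \cite{GY}, a discrete relative of Corollary~\ref{cor:general}(b) below.

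Section~\ref{sec:prelim} fixes the notation and recalls zonoid depth. The theorems and their corollaries are stated in Section~\ref{sec:result} and proved in Section~\ref{sec:proofs}.

\section{Notation and preliminaries}\label{sec:prelim}
Measures denoted by $\mu$ are always as in the introduction. We write $[N]=\{1,\dots,N\}$, and $\Bin(n,\alpha)$ stands for a binomial random variable. The symbols $O_\P$ and $o_\P$ refer to boundedness and convergence in probability as $d\to\infty$. A \emph{distribution function} is a non-decreasing, right-continuous function on $\R$ with limits $0$ and $1$. It is \emph{log-concave} if its logarithm, with values in $[-\infty,0]$, is concave. The standard normal distribution function is $\Phi$.

For $\alpha\in(0,1]$, the \emph{zonoid region} of $\mu$ at level $\alpha$ is
\[
 Z_\alpha(\mu)\coloneqq\Bigl\{\int y\,g(y)\,\mu(\de y):\ 0\le g\le\frac1\alpha,\ \int g\de\mu=1\Bigr\}.
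\]
These sets were introduced in \cite{KM97}. When $\mu$ is uniform on a convex body they are also called Ulam floating bodies \cite{HSW}. They are convex subsets of $K_\mu$ that shrink as $\alpha$ grows. The \emph{zonoid depth} of $x\in\R^d$ is
\[
 \dep_\mu(x)\coloneqq\sup\{\alpha\in(0,1]:x\in Z_\alpha(\mu)\},\qquad\sup\emptyset\coloneqq0.
\]
By weak$^*$ compactness in $L^\infty(\mu)$, each $Z_\alpha(\mu)$ is compact and equals $\{\dep_\mu\ge\alpha\}$. Thus $1/\dep_\mu(x)$ is the least supremum norm of a probability density with respect to $\mu$ whose barycentre is $x$.

The \emph{lift zonoid} of $\mu$ is the convex body
\[
 \widehat Z(\mu)\coloneqq\Bigl\{\int(1,y)\,g(y)\,\mu(\de y):\ 0\le g\le1\Bigr\}\subset\R^{d+1}.
\]
We denote the first coordinate of $z\in\R^{d+1}$ by $z_0$. The section of $\widehat Z(\mu)$ at $z_0=\alpha$ is $\{\alpha\}\times\alpha Z_\alpha(\mu)$. Hence, by the Brunn--Minkowski inequality,
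\begin{equation}\label{eq:BM}
 \alpha\mapsto\alpha\vol_d(Z_\alpha(\mu))^{1/d}\quad\text{is concave on }(0,1].
\end{equation}

We shall also use the following bound, which is deduced from \cite{WW} in the appendix of \cite{BKT}.
\begin{lemma}\label{lem:wendel}
For every $\mu$ and $n>d$ we have $R_\mu(n)\le\P(\Bin(n-1,1/2)\ge d)$.
\end{lemma}

\section{The main results and related corollaries}\label{sec:result}
We begin with the exact formula.
\begin{theorem}\label{thm:formula}
For every $\mu$ on $\R^d$ and every $n>d$,
\begin{equation}\label{eq:formula}
 \E\vol_d(\poly)=\frac{n!}{d!\,(n-d-1)!}\int_0^1\alpha^d(1-\alpha)^{n-d-1}\vol_d(Z_\alpha(\mu))\de\alpha .
\end{equation}
Equivalently, \eqref{eq:intro} holds.
\end{theorem}

\begin{remark}
Let $\mu$ be rotation invariant, with continuous marginal distribution function $G$. For $\alpha=1-G(h)$, the set $Z_\alpha(\mu)$ is a ball of radius $\alpha^{-1}\int_h^\infty s\de G(s)$. For beta distributions, this substitution turns \eqref{eq:formula} into the formula of \cite{KTT} used in \cite{BKT}.
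\end{remark}

For $s>0$, let
\[
 W_\mu(s)\coloneqq\frac{\vol_d(\{x:\dep_\mu(x)\ge(d+1)/s\})}{\vol_d(K_\mu)} .
\]
Part (a) of the next corollary says that $W_\mu$ gives the location and the shape of the transition. Parts (b) and (c) are constraints that every transition obeys.

\begin{corollary}\label{cor:general}
The following hold for every $d\ge1$ and every $\mu$ on $\R^d$.
\begin{enumerate}[label=\textup{(\alph*)}]
 \item For all $n\ge1$ and $\epsilon\in(0,1)$,
 \[
  W_\mu((1-\epsilon)n)-e^{-\epsilon^2d/6}\le R_\mu(n)\le W_\mu((1+\epsilon)n)+e^{-\epsilon^2d/6}.
 \]
 \item For all $n\ge2$, $R_\mu(n)^2\ge R_\mu(n-1)R_\mu(n+1)$.
 \item For all $n\ge3d/2$, $R_\mu(n+1)-R_\mu(n)\le\sqrt d/n$.
\end{enumerate}
\end{corollary}

Let $(\delta_d)$ be a sequence of positive numbers. We call a distribution function $F$ a \emph{shape of width $(\delta_d)$} if there are measures $\mu(d)$ on $\R^d$ and numbers $n_d>0$ such that
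\begin{equation}\label{eq:shape}
 \lim_{d\to\infty}R_{\mu(d)}\bigl(\lfloor n_de^{t\delta_d}\rfloor\bigr)=F(t)
\end{equation}
at every continuity point $t$ of $F$. In this language, the main theorem of \cite{BKT} says that beta polytopes produce the shape $\exp(-e^{-t})$ with width $\delta_d=d/2+\beta$. Put $u_\delta(t)\coloneqq(e^{\delta t}-1)/\delta$ for $\delta>0$, and $u_0(t)\coloneqq t$.

\begin{theorem}\label{thm:shapes}
The shapes of width $(\delta_d)$ are as follows.
\begin{enumerate}[label=\textup{(\roman*)}]
 \item If $\delta_d\sqrt d\to0$, there is no shape.
 \item If $\delta_d=d^{-1/2}$, then $t\mapsto\Phi(t/(2\sqrt e))$ is a shape, and every shape is log-concave and $1$-Lipschitz.
 \item If $\delta_d\sqrt d\to\infty$ and $\delta_d\to\delta\in[0,\infty)$, then a distribution function $F$ is a shape if and only if $F=H\circ u_\delta$ for a log-concave distribution function $H$. In particular, for $\delta=0$ the shapes are exactly the log-concave distribution functions.
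 \item If $\delta_d\to\infty$, every distribution function is a shape.
\end{enumerate}
\end{theorem}

We now turn to specific models. The first application answers \ref{Q2} for both cubes of \cite{DFM}. No symmetry is assumed.

\begin{corollary}\label{cor:product}
Let $\rho$ be a probability measure on $[0,1]$. Suppose that, for some $C>0$ and all small $s>0$, both $[0,s]$ and $[1-s,1]$ have measure at least $s^C$. Put
\[
 I(x)\coloneqq\sup_{\theta\in\R}\Bigl(\theta x-\log\int e^{\theta y}\rho(\de y)\Bigr),\qquad
 \kappa\coloneqq\int_0^1I(x)\de x,\qquad\sigma^2\coloneqq\int_0^1(I(x)-\kappa)^2\de x .
\]
If $\log n=\kappa d+(t+o(1))\sigma\sqrt d$ with $t\in\R$ fixed, then $R_{\rho^{\otimes d}}(n)\to\Phi(t)$.
\end{corollary}
For the uniform measure on $\{0,1\}^d$ we have $I(x)=\log2+x\log x+(1-x)\log(1-x)$, which gives $\kappa=\log2-\frac12$ and $\sigma^2=\frac7{12}-\frac{\pi^2}{18}$.

The second application concerns a transition of relative width $1/\log d$, which estimates that lose a constant factor in $n$ cannot resolve. For $k=1$ it is the coupon collector's theorem.

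\begin{corollary}\label{cor:simplices}
Fix $k\ge1$. Let $\mu$ be uniform on the $N^k$ vertices of a product of $k$ simplices of dimension $N-1$, so that $d=k(N-1)$. If $N\to\infty$ and $n=d(\log d+t+o(1))$, then $R_\mu(n)\to\exp(-e^{-t})$.
\end{corollary}

\begin{remark}
Two points are not settled here. At the critical width $d^{-1/2}$ we give necessary conditions and an example, but no characterization. We also do not answer the question in the appendix of \cite{BKT}, whether some transition takes place before $(1-\epsilon)d\log d$.
\end{remark}

\section{Proofs}\label{sec:proofs}
We first prove a Poisson version of Theorem~\ref{thm:formula} for finitely many points. The idea is that a single choice of heights tiles a zonotope and simultaneously triangulates the convex hull of every subset of the points, and that the pieces can be matched.

\begin{lemma}\label{lem:tiling}
Let $p_1,\dots,p_m\in\R^d$ and $t_1,\dots,t_m>0$. Put $v_i=(1,p_i)$ and $Z=\sum_{i=1}^m[0,t_iv_i]$. Let $S\subseteq[m]$ contain each $i$ independently with probability $1-e^{-t_i}$. Then
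\[
 d!\,\E\vol_d(\conv\{p_i:i\in S\})=\int_Ze^{-z_0}\de z .
\]
\end{lemma}
\begin{proof}
We may assume that the $v_i$ span $\R^{d+1}$, since otherwise both sides vanish. Call $B\subseteq[m]$ a basis if $(v_i)_{i\in B}$ is a basis of $\R^{d+1}$, and let $\Delta_B$ be the absolute value of its determinant. Given $h_1,\dots,h_m\in\R$, let $y_B$ be the linear functional with $y_B(v_i)=h_i$ for $i\in B$. Choose $(h_i)$ outside finitely many hyperplanes of $\R^m$, so that $y_B(v_j)\ne h_j$ for every basis $B$ and every $j\notin B$. Set
\[
 J(B)\coloneqq\{j:h_j<y_B(v_j)\}.
\]
Recall that if a polytope in $\R^k\times\R$ has a full-dimensional projection to $\R^k$, then the projections of its $k$-dimensional lower faces cover that projection and have disjoint interiors. Indeed, they are the maximal domains on which its lower envelope is affine. We apply this twice.

First consider $\conv\{(p_i,h_i):i\in S\}$. A $d$-dimensional lower face is given by a linear functional $y$ with $y(v_j)\le h_j$ for all $j\in S$, where equality holds on a set that contains a basis. This means that $y=y_B$ for a basis $B\subseteq S$ with $J(B)\cap S=\emptyset$. The face projects onto the simplex $\conv\{p_i:i\in B\}$, which has volume $\Delta_B/d!$. Hence
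\[
 d!\vol_d(\conv\{p_i:i\in S\})=\sum_B\Delta_B\,\mathbf 1\bigl(B\subseteq S,\ J(B)\cap S=\emptyset\bigr).
\]
This also holds when $S$ contains no basis. The expectation of the right-hand side is
\begin{equation}\label{eq:bases}
 \sum_B\Delta_B\prod_{i\in B}(1-e^{-t_i})\prod_{j\in J(B)}e^{-t_j}.
\end{equation}

Next consider the zonotope $\sum_i[0,t_i(v_i,h_i)]$, which projects onto $Z$. The face on which $(z,h)\mapsto h-y(z)$ is minimal projects onto
\[
 \sum_{j:\,h_j<y(v_j)}t_jv_j+\sum_{i:\,h_i=y(v_i)}[0,t_iv_i].
\]
This set is full-dimensional exactly when $y=y_B$ for a basis $B$. So $Z$ is tiled by the parallelepipeds $\sum_{j\in J(B)}t_jv_j+\sum_{i\in B}[0,t_iv_i]$, one for each basis. Every $v_i$ has first coordinate $1$. Therefore the integral of $e^{-z_0}$ over the parallelepiped indexed by $B$ is the term indexed by $B$ in \eqref{eq:bases}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
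Suppose first that $\mu=\sum_iw_i\delta_{p_i}$ has finite support, and let $t>0$. A sample whose size is Poisson with mean $t$ contains the points $p_i$ independently, with probabilities $1-e^{-tw_i}$. Moreover $\sum_i[0,tw_iv_i]=t\widehat Z(\mu)$. Lemma~\ref{lem:tiling} and the description of the sections of $\widehat Z(\mu)$ give
\[
 d!\sum_{n>d}e^{-t}\frac{t^n}{n!}\E\vol_d(\poly)=t^{d+1}\int_0^1e^{-t\alpha}\alpha^d\vol_d(Z_\alpha(\mu))\de\alpha .
\]
Multiplying by $e^t$ and comparing the coefficients of $t^n$ yields \eqref{eq:formula}.

In general, let $X$ have law $\mu$. Let $X'$ be a finitely valued function of $X$ with $\|X-X'\|\le\epsilon$, and let $\mu'$ be its law. By conditioning, $Z_\alpha(\mu)$ is the set of all $\E[GX]$, where $G$ is any random variable with values in $[0,1/\alpha]$ and mean $1$. The same holds for $\mu'$ and $X'$. So $Z_\alpha(\mu)$ and $Z_\alpha(\mu')$ are within Hausdorff distance $\epsilon$, as are the naturally coupled polytopes $\poly$ and $P_{n,d}^{\mu'}$. Volume is continuous on compact convex sets, so \eqref{eq:formula} follows by bounded convergence as $\epsilon\to0$.

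The weight in \eqref{eq:formula} is the density of the $(d+1)$-th smallest of $n$ independent uniform points in $[0,1]$. Its integral over $[0,a]$ is therefore $\P(\Bin(n,a)>d)$. Since $Z_\alpha(\mu)=\{\dep_\mu\ge\alpha\}$, Fubini's theorem shows that \eqref{eq:formula} is equivalent to \eqref{eq:intro}. For $n\le d$, both sides of \eqref{eq:intro} vanish.
\end{proof}

For log-concavity we need a special case of a moment inequality of Borell \cite{Borell}. We include the standard proof.

\begin{lemma}\label{lem:borell}
Let $f\colon[0,\infty)\to[0,\infty)$ vanish outside $[0,1)$ and have positive integral, and let $f^{1/d}$ be concave on $[0,1)$. Then the numbers
\[
 m_k(f)\coloneqq\frac{(k+d+1)!}{k!\,d!}\int_0^\infty s^kf(s)\de s
\]
satisfy $m_k(f)^2\ge m_{k-1}(f)m_{k+1}(f)$ for all $k\ge1$.
\end{lemma}
\begin{proof}
For $f_0(s)=c\max(1-s/b,0)^d$ we have $m_j(f_0)=cb^{j+1}$ for all $j$. Choose $b,c>0$ such that $m_j(f_0)=m_j(f)$ for $j\in\{k-1,k\}$. Since $f^{1/d}-f_0^{1/d}$ is concave on $[0,1)$, the set $\{f>f_0\}$ is an interval. If it is empty, then $f=f_0$ almost everywhere and we are done. Otherwise, let $a_1,a_2$ be its endpoints. Then
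\[
 \int_0^\infty s^{k+1}(f-f_0)\de s=\int_0^\infty s^{k-1}(s-a_1)(s-a_2)(f-f_0)\de s\le0 .
\]
Hence $m_{k+1}(f)\le m_{k+1}(f_0)=m_k(f)^2/m_{k-1}(f)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:general}]
(a) By the Chernoff bounds, $\P(\Bin(n,\alpha)\le d)\le e^{-\epsilon^2d/2}$ when $n\alpha\ge(d+1)/(1-\epsilon)$, and $\P(\Bin(n,\alpha)>d)\le e^{-\epsilon^2d/6}$ when $n\alpha\le(d+1)/(1+\epsilon)$. Insert these bounds in \eqref{eq:intro}.

(b) The claim is trivial for $n\le d+1$. By \eqref{eq:BM}, Lemma~\ref{lem:borell} applies to the function equal to $(1-s)^d\vol_d(Z_{1-s}(\mu))$ on $[0,1)$. For this function $f$, formula \eqref{eq:formula} says that $\E\vol_d(\poly)=m_{n-d-1}(f)$.

(c) For every $\alpha\in[0,1]$,
\[
 \P(\Bin(n+1,\alpha)>d)-\P(\Bin(n,\alpha)>d)=\frac{d+1}{n+1}\,\P(\Bin(n+1,\alpha)=d+1).
\]
The last probability is largest at $\alpha=(d+1)/(n+1)$. There, by Stirling's formula, it is at most $\sqrt{(n+1)/(2\pi(d+1)(n-d))}$. Since $n-d\ge n/3$, formula \eqref{eq:intro} gives
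\[
 R_\mu(n+1)-R_\mu(n)\le\sqrt{\frac{d+1}{2\pi(n+1)(n-d)}}\le\frac{\sqrt d}n .\qedhere
\]
\end{proof}

The next lemma supplies the measures for Theorem~\ref{thm:shapes}. They consist of a convex body that is filled almost at once, together with about $d/2$ rare atoms. The body is designed so that the volume is a prescribed function of the weight of the atoms still missing.

\begin{lemma}\label{lem:construction}
Let $H$ be a log-concave distribution function, and let $c_d,\delta_d>0$ satisfy $c_d\delta_d\to0$. Put $N=\lfloor d/2\rfloor$. Then there are measures $\mu(d)$ and numbers $n_d$ such that, for every fixed $t\in\R$,
\[
 R_{\mu(d)}\bigl(\lfloor n_de^{t\delta_d}\rfloor\bigr)=\E\bigl[H(T_d)^{b_d}\bigr]+o(1),
 \qquad T_d\coloneqq\frac{1-e^{c_d}a_d/b_d}{c_d\delta_d}.
\]
Here
\[
 a_d\coloneqq\frac1N\sum_{i=1}^N\chi_i\xi_i,\qquad b_d\coloneqq\frac1N\sum_{i=N+1}^{2N}\xi_i,
\]
the $\xi_i$ are standard exponential, the $\chi_i$ are Bernoulli with mean $q_d\coloneqq\exp(-c_de^{t\delta_d})$, and all these variables are independent.
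\end{lemma}
\begin{proof}
We identify $\R^d$ with the affine hull of $\Delta=\conv\{e_0,\dots,e_d\}\subset\R^{d+1}$. The function $\phi=-\log H$ is convex, non-increasing and lower semicontinuous, with values in $[0,\infty]$. For $x\in[0,\infty)^{d+1}$ put $a(x)=\frac1N\sum_{i=1}^Nx_i$ and $b(x)=\frac1N\sum_{i=N+1}^{2N}x_i$. Define
\[
 A\coloneqq\Bigl\{x\in[0,\infty)^{d+1}:\ b(x)>0,\ \ x_0\ge b(x)\,\phi\Bigl(\frac{b(x)-e^{c_d}a(x)}{c_d\delta_d\,b(x)}\Bigr)\Bigr\}.
\]
The map $(u,b)\mapsto b\,\phi(u/b)$ is convex and positively homogeneous on $\{b>0\}$, so $A$ is a convex cone. Let $L$ be the closure of $A\cap\Delta$. By lower semicontinuity, every $x\in L$ with $b(x)>0$ lies in $A$. For large $d$ the function $\phi$ is finite near $1/(c_d\delta_d)$, so $L$ is $d$-dimensional.

For $S\subseteq[N]$ let $L_S=\conv(L\cup\{e_i:i\in S\})$, and let $x^S$ be $x$ with its coordinates in $S$ replaced by $0$. We claim that, for $x\in\Delta$ with $b(x)>0$,
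\[
 x\in L_S\iff x^S\in A .
\]
If $x^S\in A$, then $x=x^S+\sum_{i\in S}x_ie_i$ lies in $L_S$. Conversely, let $x=\lambda z+\sum_{i\in S}\lambda_ie_i$ be a convex combination with $z\in L$. Then $b(\lambda z)=b(x)>0$, so $\lambda z\in A$. As $\phi$ is non-increasing, $x^S=(\lambda z)^S$ also lies in $A$. This proves the claim.

The radial projection of $\xi=(\xi_0,\dots,\xi_d)$ to $\Delta$ is uniformly distributed. Integrating over $\xi_0$ first, we obtain
\begin{equation}\label{eq:LS}
 \frac{\vol_d(L_S)}{\vol_d(\Delta)}=\P(\xi^S\in A)
 =\E\biggl[H\Bigl(\frac{1-e^{c_d}a(\xi^S)/b(\xi)}{c_d\delta_d}\Bigr)^{b(\xi)}\biggr].
\end{equation}
For $S=[N]$ we have $a(\xi^S)=0$, and this ratio tends to $1$ because $c_d\delta_d\to0$.

Let $\eta\in(0,1)$. Let $\mu$ spread mass $1-\eta$ uniformly over $L$ and put mass $\eta/N$ on each of $e_1,\dots,e_N$. Then $K_\mu=L_{[N]}$. Set $n_d=c_dN/\eta$ and $n=\lfloor n_de^{t\delta_d}\rfloor$. Keep $d$ and $t$ fixed and let $\eta\to0$. The convex hull of the points drawn from $L$ converges to $L$ in probability. The numbers of points drawn at $e_1,\dots,e_N$ converge in law to independent Poisson variables with mean $c_de^{t\delta_d}$. Hence
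\[
 \E\vol_d(\poly)\to\E\vol_d(L_S),\qquad\text{where }S=\{i\in[N]:\chi_i=0\}.
\]
Both sides are monotone in $t$ and the limit is continuous in $t$, so the convergence is uniform for $|t|\le d$. Choose $\eta=\eta(d)$ such that the error on this interval is at most $\vol_d(\Delta)/d$. The lemma now follows from \eqref{eq:LS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
We start with the necessary conditions. Assume \eqref{eq:shape}, and write $n(t)=\lfloor n_de^{t\delta_d}\rfloor$ and $R=R_{\mu(d)}$.

Suppose that $\delta_d\to0$. At a continuity point $t_0$ with $F(t_0)>0$, Lemma~\ref{lem:wendel} forces $n(t_0)\ge1.9d$ for large $d$. So for every fixed $t$ we have $n(t)\ge3d/2$ eventually. For $t_1<t_2$, Corollary~\ref{cor:general}(c) then gives
\[
 R(n(t_2))-R(n(t_1))\le\sqrt d\;\frac{n(t_2)-n(t_1)}{n(t_1)}=(1+o(1))(t_2-t_1)\,\delta_d\sqrt d+o(1).
\]
If $\delta_d\sqrt d\to0$, then $F$ is constant, which is impossible. This proves (i). The same estimate gives the Lipschitz bound in (ii).

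In cases (ii) and (iii) we have $\delta_d\to\delta<\infty$. Since $n(t_0)>d$ eventually, $n_d/d$ is bounded away from $0$, and so $n_d\delta_d\to\infty$. For continuity points $t_1<t_2<t_3$ it follows that
\[
 \lambda_d\coloneqq\frac{n(t_2)-n(t_1)}{n(t_3)-n(t_1)}\longrightarrow\lambda\coloneqq\frac{u_\delta(t_2)-u_\delta(t_1)}{u_\delta(t_3)-u_\delta(t_1)} .
\]
The sequence $R(n)$ is positive exactly for $n>d$, so Corollary~\ref{cor:general}(b) yields
\[
 R(n(t_2))\ge R(n(t_1))^{1-\lambda_d}R(n(t_3))^{\lambda_d}.
\]
In the limit, $F(t_2)\ge F(t_1)^{1-\lambda}F(t_3)^\lambda$. By right-continuity this extends to all $t_1<t_2<t_3$. Hence $H=F\circ u_\delta^{-1}$, extended by $0$ on $(-\infty,-1/\delta]$ if $\delta>0$, is a log-concave distribution function.

It remains to construct the shapes. For (iii), apply Lemma~\ref{lem:construction} with $c_d=(\delta_d\sqrt d)^{-1/2}$. Then $c_d\to0$, $c_d\delta_d\to0$ and $c_d\delta_d\sqrt d\to\infty$. Chebyshev's inequality gives $a_d=q_d+O_\P(d^{-1/2})$ and $b_d=1+O_\P(d^{-1/2})$. Therefore
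\[
 T_d=\frac{1-\exp(-c_d(e^{t\delta_d}-1))}{c_d\delta_d}+O_\P\Bigl(\frac1{c_d\delta_d\sqrt d}\Bigr)=u_\delta(t)+o_\P(1).
\]
By bounded convergence, \eqref{eq:shape} holds with $F=H\circ u_\delta$.

For (ii), apply Lemma~\ref{lem:construction} with $c_d=1$ and $H=\mathbf 1_{[0,\infty)}$. Then $\E[H(T_d)^{b_d}]=\P(b_d-ea_d\ge0)$. The variable $b_d-ea_d$ is the average of the $N\sim d/2$ independent variables $\xi_{N+i}-e\chi_i\xi_i$. These have mean $1-eq_d=(t+o(1))/\sqrt d$, variance $2e+o(1)$ and bounded third absolute moments. By the central limit theorem, the probability tends to $\Phi(t/(2\sqrt e))$.

For (iv), let $e_1,\dots,e_d$ be the standard basis of $\R^d$. Let $\mu(d)$ be the equal mixture of the uniform measure on $\{0,e_1,\dots,e_{d-1}\}$ and the law of $F(\xi/\delta_d-d)\,e_d$, where $\xi$ is standard exponential. Then $K_{\mu(d)}=\conv\{0,e_1,\dots,e_d\}$. Take $n_d=e^{d\delta_d}$. With probability tending to $1$, a sample of size $n(t)$ contains all of $0,e_1,\dots,e_{d-1}$. Its normalized volume is then $F(\xi^*/\delta_d-d)$, where $\xi^*$ is the largest exponential variable drawn. Since $\xi^*=\log n(t)+O_\P(1)=(d+t)\delta_d+O_\P(1)$, this volume equals $F(t+o_\P(1))$, and \eqref{eq:shape} follows.
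\end{proof}

For Corollary~\ref{cor:product} we need the logarithm of the depth with an error $o(\sqrt d)$. As in \cite{DFM,GG} we use exponential tilting. The log-likelihood of the tilted measure fluctuates on the scale $\sqrt d$, and we remove this fluctuation by coupling blocks of coordinates antithetically.

\begin{lemma}\label{lem:depth}
Let $\rho$ and $I$ be as in Corollary~\ref{cor:product}, and let $\mu=\rho^{\otimes d}$. Then $0<\sigma<\infty$ and, uniformly for $x\in[d^{-2},1-d^{-2}]^d$,
\[
 0\le-\log\dep_\mu(x)-\sum_{i=1}^dI(x_i)=O(d^{2/5}\log d).
\]
\end{lemma}
\begin{proof}
Let $g\le1/\alpha$ be a density with barycentre $x$. Jensen's inequality gives
\[
 \langle\theta,x\rangle\le\log\frac1\alpha+\log\int e^{\langle\theta,y\rangle}\mu(\de y)\qquad\text{for all }\theta\in\R^d .
\]
Optimizing over $\theta$ proves the lower bound.

Let $\bar y$ be the mean of $\rho$. For $s\in(0,1)$, the function
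\[
 g_s(y)=\exp\bigl(I(s)+I'(s)(y-s)\bigr)
\]
is a probability density with respect to $\rho$ with mean $s$. For $s\ge\bar y$, Chernoff's inequality gives $I(s)\le-\log\rho([s,1])$, and convexity gives $0\le(1-s)I'(s)\le2I((1+s)/2)$. Symmetric bounds hold for $s\le\bar y$. Hence $I$ grows at most logarithmically at $0$ and $1$. It is not constant, so $0<\sigma<\infty$. Moreover, for $s\in[d^{-2}/2,1-d^{-2}/2]$,
\begin{equation}\label{eq:tilt}
 \sup_{y\in[0,1]}\log g_s(y)=O(\log d),\qquad|I'(s)|=O(d^2\log d).
\end{equation}

Put $s_i=x_i+d^{-4}$ if $x_i\ge\bar y$, and $s_i=x_i-d^{-4}$ otherwise. By \eqref{eq:tilt}, $\sum_iI(s_i)=\sum_iI(x_i)+o(1)$. Let $Y_1,\dots,Y_d$ be independent with laws $g_{s_i}\rho$, and put $L_i=\log g_{s_i}(Y_i)$. Then $\E L_i=I(s_i)$ and $\P(L_i<-u)\le e^{-u}$. Together with \eqref{eq:tilt}, this gives $\|L_i\|_p=O(\log d)$ for each fixed $p$.

Split $[d]$ into $O(d^{2/5})$ blocks of size $O(d^{3/5})$. For a block $Q$, put $S_Q=\sum_{i\in Q}(L_i-\E L_i)$. The Marcinkiewicz--Zygmund inequality gives $\|S_Q\|_p=O(d^{3/10}\log d)$. Taking $p=101$, we get $\P(|S_Q|>d^{2/5})\le d^{-10}$ for large $d$.

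Call an integer $k$ \emph{good} for $Q$ if $|k|\le d^{2/5}+1$ and $\P(\lfloor S_Q\rfloor=k)\ge d^{-11}$. The event $\mathcal G_Q$ that $\lfloor S_Q\rfloor$ is good has probability at least $1-2d^{-10}$ for large $d$. Let $k_Q$ be a random variable with the law of $\lfloor S_Q\rfloor$ given $\mathcal G_Q$. Since $\E S_Q=0$, the Cauchy--Schwarz inequality gives $\E k_Q\le\E[S_Q\mid\mathcal G_Q]\le1$.

Each $k_Q$ takes values in an interval of length $\ell=2d^{2/5}+2$. These variables can be coupled so that their sum also takes values in an interval of length $\ell$. To see this, add them one at a time. Realize the current sum as a non-decreasing function of a uniform variable, and the new summand as a non-increasing function of the same variable. Their increments have opposite signs, so the oscillation of the new sum is again at most $\ell$. Under this coupling, almost surely,
\begin{equation}\label{eq:coupling}
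 \sum_Qk_Q\le\sum_Q\E k_Q+\ell=O(d^{2/5}).
\end{equation}

Given $(k_Q)$, generate a vector $Y'$ with independent blocks, where block $Q$ has the law of $(Y_i)_{i\in Q}$ conditioned on $\lfloor S_Q\rfloor=k_Q$. The conditional density of this block with respect to $\rho^{\otimes Q}$ is at most $d^{11}\exp(\sum_{i\in Q}I(s_i)+k_Q+1)$. By \eqref{eq:coupling}, the density of $Y'$ with respect to $\mu$ is at most
\[
 \exp\Bigl(\sum_{i=1}^dI(x_i)+O(d^{2/5}\log d)\Bigr).
\]

Block $Q$ of $Y'$ has the law of $(Y_i)_{i\in Q}$ given $\mathcal G_Q$, so $|\E Y_i'-s_i|\le4d^{-10}$. Hence $x_i$ lies between $\bar y$ and $\E Y_i'$. Independently for each $i$, replace $Y_i'$ by a fresh sample from $\rho$, with the probability that makes the mean of this coordinate equal to $x_i$. This does not increase the supremum of the density, and the barycentre becomes $x$. The upper bound follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:product}]
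Let $U$ be uniform in $K_\mu=[0,1]^d$. It lies in $[d^{-2},1-d^{-2}]^d$ with probability at least $1-2/d$. By Lemma~\ref{lem:depth} and the central limit theorem, $(-\log\dep_\mu(U)-\kappa d)/(\sigma\sqrt d)$ converges in law to a standard normal variable. Thus $W_\mu(n/2)$ and $W_\mu(3n/2)$ both tend to $\Phi(t)$. Apply Corollary~\ref{cor:general}(a) with $\epsilon=1/2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:simplices}]
Equip $[N]$ and $[N]^k$ with the uniform probability measures. A point of $K_\mu$ is a $k$-tuple of probability densities $f_1,\dots,f_k$ on $[N]$. Its reciprocal depth is the least supremum of a density on $[N]^k$ with these marginals, so it is at least $M\coloneqq\max_{j,i}f_j(i)$.

For a uniform point $U\in K_\mu$, each $f_j$ consists of $N$ independent standard exponential variables divided by their average, and the $f_j$ are independent. Hence $\P(M\le\log d+t)\to\exp(-e^{-t})$. By Corollary~\ref{cor:general}(a) with $\epsilon=d^{-1/3}$, it suffices to show that $1/\dep_\mu(U)\le M+o_\P(1)$.

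Put $\ell=(\log d)^{1/(2k)}$ and $\eta=(\log d)^{-2}$. Let $f_j'=f_j\mathbf 1(f_j>\ell)$, let $\tau_j$ be its integral, and let $\tau=\sum_j\tau_j$. Since $(\ell+1)e^{-\ell}=o(\eta)$, with probability tending to $1$ we have $\tau\le\eta/2$, and each set $\{\eta\le f_j\le\ell\}$ has measure at least $1-2\eta$. Assume this, and let $w_j\le(1-2\eta)^{-1}\le2$ be the uniform density on that set. The function
\[
 r_j=f_j-f_j'-(\tau-\tau_j)w_j
\]
takes values in $[0,\ell]$, vanishes where $f_j>\ell$, and has integral $1-\tau$. Therefore
\[
 g(i_1,\dots,i_k)=\sum_{j=1}^kf_j'(i_j)\prod_{l\ne j}w_l(i_l)+(1-\tau)^{1-k}\prod_{j=1}^kr_j(i_j)
\]
is a probability density with marginals $f_1,\dots,f_k$. Its $k+1$ terms have disjoint supports, so for large $d$
\[
 g\le\max\bigl\{(1-2\eta)^{-k}M,\ 2\sqrt{\log d}\bigr\}=M+o_\P(1).\qedhere
\]
\end{proof}

\end{document}
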